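# Large deviations of return and waiting times by quantile coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuneo and Raquépas proved full large deviation principles for waiting times and return times of decoupled measures on shift spaces. We give a short proof under the same hypotheses. The main observation is that the waiting time for a word of probability $p$ is, up to negligible factors, $\max(1,U/p)$ with $U$ uniform. We also prove the large deviation principle for cylinder probabilities, which they derived from earlier work, and their characterization of convexity of the return-time rate function. One implication in their list of equivalences, concerning measures of maximal entropy, is false as stated. We prove it for bounded gaps and give a counterexample in general.

## 1. Results

### Setting

Let $\mathcal A$ be a finite alphabet, $T$ the shift on $\mathcal A^{\mathbb N}$, and $P,Q$ invariant probability measures. For a word $u$, write $P(u)$ for the measure of the cylinder $[u]$. The empty word has measure $1$.

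Fix integers $0\le\tau_n=o(n)$ and numbers $1\le C_n=e^{o(n)}$. The following conditions are required for all $n$, all $u\in\mathcal A^n$ and all words $v$.

* **UD:** $P(u\xi v)\le C_nP(u)P(v)$ whenever $|\xi|=\tau_n$.
* **SLD:** $P(u\xi v)\ge C_n^{-1}P(u)P(v)$ for some $\xi$ with $|\xi|\le\tau_n$.

The pair $(P,Q)$ is *admissible* if both measures satisfy UD, both satisfy SLD with the same $\xi$, and $Q(u)=0$ implies $P(u)=0$.

Let $\mathcal L_n=\{u\in\mathcal A^n:P(u)>0\}$ and $h_{\rm top}=\lim\frac1n\ln|\mathcal L_n|$. Let $h(P)$ be the entropy of $P$, and put
$$\gamma_+=\limsup_n\frac1n\ln\max_{u\in\mathcal L_n}P(u),\qquad \gamma_-=\liminf_n\frac1n\ln\min_{u\in\mathcal L_n}P(u).$$
Condition **PA** says that for each $\varepsilon>0$ some nonempty word $u$ satisfies $\liminf_j\frac1{j|u|}\ln P(u^j)\ge\gamma_+-\varepsilon$.

With $H_u(y)=\inf\{k\ge1:T^{k-1}y\in[u]\}$, the waiting time, the nonoverlapping return time and the return time are
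$$W_n(x,y)=H_{x_1^n}(y),\qquad V_n(x)=H_{x_1^n}(T^nx),\qquad R_n(x)=H_{x_1^n}(Tx).$$
Here $(x,y)$ has law $P\otimes Q$. We also set $X_n=-\ln Q(x_1^n)$.

All large deviation principles (LDPs) are full, on $\mathbb R$, at speed $n$. The *pressure* of a sequence $Y_n$ is $\lim\frac1n\ln\mathbb Ee^{n\alpha Y_n}$, with values in $(-\infty,\infty]$. A star denotes the Legendre transform.

### Statements

**Theorem 1** ([CR, Theorems 0.i–ii, A, B, C.i–ii]). *Let $(P,Q)$ be admissible.*

**(0)** *The pressure $q$ of $X_n/n$ exists. The sequence satisfies the LDP with rate function $I=q^*$, and $q=I^*$.*

**(A)** *The sequence $\frac1n\ln W_n$ satisfies the LDP with the convex rate function*
$$J(s)=\inf_{r\ge s}\,(r-s+I(r))\quad(s\ge0),\qquad J(s)=\infty\quad(s<0).$$
*Its pressure is $q_W=\max\{q,q(-1)\}=J^*$, and $J=q_W^*$. If $Q=P$, the sequence is exponentially tight and $J$ is good.*

**(B)** *If $Q=P$, then $\frac1n\ln V_n$ is exponentially tight, satisfies the LDP with rate function $J$, and has pressure $q_V=q_W$. Moreover $J(0)=-q(-1)\ge-\gamma_+$.*

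**(C)** *If $Q=P$ and PA holds, then $\frac1n\ln R_n$ is exponentially tight and satisfies the LDP with the good rate function given by $I_R(0)=-\gamma_+$ and $I_R(s)=J(s)$ for $s\neq0$. Its pressure is $q_R=\max\{q,\gamma_+\}=I_R^*$.*

**Theorem 2** ([CR, Theorem C.iii], corrected). *In the setting of* (C), *consider the following properties:*

* (a) $I_R$ is convex;
* (b) $I_R=J$;
* (c) $q_R=q_V$;
* (d) $q(-1)=\gamma_+$;
* (e) $I(-\gamma_+)=0$;
* (f) $q(\alpha)=-\gamma_+\alpha$ for all $\alpha\le0$;
* (g) $\gamma_+=\gamma_-$;
* (h) $I(s)=\infty$ for all $s\ne-\gamma_+$;
* (i) $h(P)=h_{\rm top}$.

*Properties* (a)–(f) *are equivalent. Properties* (g) *and* (h) *are equivalent and imply all the others. If $\tau_n$ is bounded, then* (i) *implies* (g). *If $\tau_n$ and $C_n$ are both bounded, all nine are equivalent.*

In [CR] the implication (i)⇒(g) is asserted without a bound on $\tau_n$. It is the only assertion of their Theorems A–C that we do not prove, and it is false:

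**Theorem 3.** *There is a measure satisfying UD, SLD and PA with $h(P)=h_{\rm top}$ and $\gamma_+>\gamma_-$.*

### Previous work

Local LDPs for equilibrium measures of regular potentials were proved by Collet, Galves and Schmitt [CGS] and by Abadi, Amorim, Chazottes and Gallo [AACG]. The latter also computed the pressures.

The only proof of Theorem 1 that I know is that of Cuneo and Raquépas [CR]. It imports a weak LDP for $X_n/n$ from [CJPS]. It then bounds the point probabilities $Q(H_u=k)$ from both sides, proves a cut-off estimate and a truncated Varadhan lemma, and identifies the Ruelle–Lanford functions separately at $s>0$ and $s=0$.

### What is new

1. **Waiting times (§4).** The quantile transform turns the two classical tail bounds for $H_u$ into a coupling, from which the rate function and the pressure are read off. This removes the point-probability bounds, the cut-off estimate, the truncated Varadhan lemma and the separate treatment of $s=0$. This step does not use UD.
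2. **Cylinder probabilities (§3).** Part (0) is reduced to Cramér's theorem by one comparison with independent blocks. No Ruelle–Lanford theory is needed.
3. **Convexity (§6).** The hard implication (d)⇒(g) follows from a single occurrence of a word, in place of a block-counting argument.
4. **The counterexample (§7).** Theorem 3 is new. It plays no role in the proofs of Theorems 1 and 2.

Gluing blocks is the standard use of decoupling; see [CJPS]. Lemmas 5, 7 and 8 follow arguments found in [CR], and we prove them in full. The only outside results used are textbook facts about large deviations, convex functions, entropy and nonnegative matrices.

## 2. Preliminaries

Put $L_n=n+\tau_n$. Every open set $B\subset\mathcal A^{\mathbb N}$ is a countable disjoint union of cylinders. Sum UD and SLD over these cylinders and over $\xi$, and multiply $C_n$ by $(\tau_n+1)|\mathcal A|^{\tau_n}$. For $u\in\mathcal A^n$ this gives
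$$P([u]\cap T^{-j}B)\le C_nP(u)P(B)\quad\text{for all }j\ge L_n,\tag{U}$$
$$P([u]\cap T^{-j}B)\ge C_n^{-1}P(u)P(B)\quad\text{for some }j\in[n,L_n],\tag{L}$$
and likewise for $Q$. (For $j>L_n$, apply the case $j=L_n$ to $T^{-(j-L_n)}B$.) The new $C_n$ is still $e^{o(n)}$, and it is bounded if both original sequences are.

We say that $Y_n$ satisfies the *lower bound with $I$* if
$$\liminf_n\frac1n\ln\Pr(|Y_n-s|<\varepsilon)\ge-I(s)\quad\text{for all }s\in\mathbb R,\ \varepsilon>0.$$
This is equivalent to the large deviation lower bound for open sets. The next lemma is standard; compare [CR, Appendix C].

**Lemma 4.** *Let $Y_n\ge0$ satisfy the lower bound with a lower semicontinuous $I:\mathbb R\to[0,\infty]$ that is infinite on $(-\infty,0)$. Let $\underline q$ and $\overline q$ be the lower and upper limits in the definition of the pressure.*

1. *We have $\underline q\ge I^*$.*
2. *If $\overline q(\alpha)<\infty$ for some $\alpha>0$, then $Y_n$ is exponentially tight and $I$ is good.*
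3. *If $I$ is convex and $\overline q\le I^*$, then $Y_n$ satisfies the LDP with rate function $I$.*

*Proof.* For 1, restrict the expectation to $|Y_n-s|<\varepsilon$ and let $\varepsilon\to0$. For 2, use Markov's inequality and $I(s)\ge\alpha s-\overline q(\alpha)$.

In 3 we have $\overline q=I^*$, so $\inf I=0$ and $I=\overline q^{\,*}$. Chernoff's inequality gives the upper bound with rate $\overline q^{\,*}$ on compact sets [DZ, Theorem 4.5.3]. If 2 applies, this extends to closed sets. Otherwise $I(s)=\sup_{\alpha\le0}(\alpha s-\overline q(\alpha))$ is nonincreasing, and so tends to $0$ at $+\infty$. The upper bound is then trivial for sets unbounded above, and every other closed set meets $[0,\infty)$ in a compact set. ∎

## 3. Cylinder probabilities: proof of (0)

**Padding.** There is $c\in(0,1]$ such that every word $v$ has a letter $a$ with $P(av)\ge cP(v)$ and $Q(av)\ge cQ(v)$. Indeed, fix a letter $b$ with $P(b)>0$, apply the joint SLD to $b$ and $v$, and let $a$ be the last letter of $b\xi$. We call prepending such letters *padding*.

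**Gluing.** Fix $m$, and put $\tau=\tau_m$, $M=m+2\tau$ and $K=C_mc^{-2\tau}$. Given $u\in\mathcal L_m$ and a word $v$, pad $v$ with $\tau$ letters, attach $u$ on the left by the joint SLD, and pad to length $M+|v|$. The resulting word $u*v$ satisfies
$$P(u*v)\ge K^{-1}P(u)P(v),\qquad K^{-1}Q(u)Q(v)\le Q(u*v)\le KQ(u)Q(v).$$
The last inequality is (U), since at least $\tau$ letters separate $u$ from $v$.

Let $k=\lfloor n/M\rfloor$. Define $\Phi:\mathcal L_m^k\to\mathcal L_n$ by padding $u_1*(u_2*\cdots*(u_k*\varnothing))$ to length $n$. Each $u_i$ has at most $\tau+1$ possible positions, so $\Phi$ is at most $(\tau+1)^k$-to-one.

Now let the $u_i$ be independent, each distributed as $x_1^m$ under $P$. Put
$$S_k=-\sum_{i\le k}\ln Q(u_i),\qquad \delta_m=\frac1M\ln\big(2(\tau+1)K\big).$$
Note that $\delta_m\to0$ as $m\to\infty$. Once $n$ is so large that $2^k\ge c^{-M}$, we have
$$\Pr(\Phi=w)\le e^{n\delta_m}P(w)\ \text{ for all }w,\qquad |-\ln Q(\Phi)-S_k|\le n\delta_m.\tag{1}$$

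**The pressure.** The function $\Lambda_m(\alpha)=\frac1M\ln\mathbb Ee^{\alpha X_m}$ is smooth, convex and nondecreasing. By (1),
$$\liminf_n\frac1n\ln\mathbb Ee^{\alpha X_n}\ge\Lambda_m(\alpha)-(1+|\alpha|)\delta_m .$$
Since $M/m\to1$, taking the upper limit in $m$ shows that $q$ exists and that
$$q(\alpha)=\lim_m\Lambda_m(\alpha)=\sup_m\big(\Lambda_m(\alpha)-(1+|\alpha|)\delta_m\big).$$
Thus $q$ is convex, nondecreasing, lower semicontinuous and never $-\infty$, with $q(0)=0$. Put $I=q^*$. Then $q=I^*$, and $I=\infty$ on $(-\infty,0)$. By Lemma 4, only the lower bound remains.

**The lower bound.** Fix $s$ with $I(s)<\infty$, and $\varepsilon>0$. Cramér's theorem [DZ, Theorem 2.2.3] says that $S_k/n$ satisfies the LDP with rate function $\Lambda_m^*$. So if $\delta_m<\varepsilon$ and $|r-s|\le\varepsilon$, then (1) gives
$$\liminf_n\frac1n\ln P(|X_n/n-s|<3\varepsilon)\ge-\Lambda_m^*(r)-\delta_m.\tag{2}$$

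To choose $r$, consider the concave function $\phi_m(\alpha)=\alpha s-\varepsilon|\alpha|-\Lambda_m(\alpha)$. Fix $a>I(s)/\varepsilon$. For large $m$ we have $\phi_m(\pm a)<0=\phi_m(0)$, so $\phi_m$ has a maximizer $\alpha_m\in[-a,a]$. By the first-order condition, $r_m=\Lambda_m'(\alpha_m)$ satisfies
$$|r_m-s|\le\varepsilon,\qquad\Lambda_m^*(r_m)=\alpha_mr_m-\Lambda_m(\alpha_m)=\phi_m(\alpha_m).$$
Pass to a subsequence along which $\alpha_m\to\alpha$. For every $\beta<\alpha$, monotonicity of $\Lambda_m$ gives
$$\limsup_m\Lambda_m^*(r_m)\le\alpha s-q(\beta)\le I(s)+(\alpha-\beta)s .$$
Take $r=r_m$ in (2), let $m\to\infty$, and then let $\beta\uparrow\alpha$. ∎

## 4. Waiting times: proof of (A)

The following bounds go back to Kontoyiannis [K]; see [CDEJR] for the decoupled setting.

**Lemma 5.** *Let $u\in\mathcal A^n$ and $p=Q(u)$. For all integers $k\ge0$,*
$$Q(H_u\le k)\le kp,\qquad Q(H_u>kL_n)\le e^{-kp/C_n}.$$

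*Proof.* The first is a union bound. For the second, let $B_k=\{H_u>kL_n\}$ and choose $j$ by (L) for $B=B_k$. Since $B_{k+1}\subset T^{-j}B_k\setminus[u]$, we get $Q(B_{k+1})\le(1-p/C_n)Q(B_k)$. ∎

In particular $W_n$ is almost surely finite, and so are $V_n$ and $R_n$ (take $Q=P$).

**Lemma 6 (coupling).** *Let $U$ be uniform on $(0,1)$ and independent of $x$, and put $U'=-\ln(1-U)$. There is a variable $\widetilde W_n$ with the law of $W_n$ such that*
$$Ue^{X_n}\le\widetilde W_n\le C_nL_n\,(1+U'e^{X_n}).\tag{3}$$

*Proof.* Given $x_1^n=u$ and $p=Q(u)=e^{-X_n}$, set
$$\widetilde W_n=\min\{k:Q(H_u\le k)\ge U\}.$$
This has the law of $H_u$ under $Q$. The two bounds of Lemma 5 give $U/p\le\widetilde W_n\le L_n\lceil C_nU'/p\rceil$. ∎

**The function $J$.** It is convex, being a partial infimum of a jointly convex function. It is lower semicontinuous because $r+I(r)$ has compact sublevel sets. Optimizing first over $s$,
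$$J^*(\alpha)=\sup_{0\le s\le r}\big((\alpha+1)s-r-I(r)\big)=\max\{q(\alpha),q(-1)\}.$$

**The lower bound.** Fix $0\le s\le r$ and $\varepsilon>0$. By independence and (0), the event
$$|X_n/n-r|<\varepsilon,\qquad \tfrac14e^{-n(r-s)}\le U\le\tfrac12e^{-n(r-s)}$$
has probability at least $e^{-n(r-s+I(r))-o(n)}$. On it $U'\le2U$, so (3) gives
$$\tfrac14e^{n(s-\varepsilon)}\le\widetilde W_n\le2C_nL_ne^{n(s+\varepsilon)}.$$
Optimizing over $r$ proves the lower bound with $J$.

**The moments.** By (3),
$$\mathbb EW_n^\alpha\le
\begin{cases}(C_nL_n)^\alpha\,\mathbb E(1+U')^\alpha\;\mathbb Ee^{\alpha X_n},&\alpha\ge0,\\[2pt]
\mathbb EU^\alpha\;\mathbb Ee^{\alpha X_n},&-1<\alpha<0.\end{cases}$$
These moments of $U$ and $U'$ are finite, so the upper pressure is at most $q(\alpha)$ for $\alpha>-1$. The upper pressure is nondecreasing. Also $q$ is continuous at $-1$, being finite and convex on $(-\infty,0]$. Hence the upper pressure is at most $q(-1)$ for $\alpha\le-1$, and so at most $J^*$ everywhere.

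Lemma 4 now gives the LDP and $q_W=J^*$, and duality gives $J=q_W^*$. If $Q=P$, then $q_W(1)=q(1)=h_{\rm top}<\infty$, which gives exponential tightness and goodness. ∎

## 5. Return times: proof of (B) and (C)

From now on $Q=P$. We treat both return times at once. Let $Z_n(x)=H_{x_1^n}(T^dx)$, where $d=1$ for $R_n$ and $d=n$ for $V_n$. Write $L=L_n$.

**Lemma 7.** *For $k>L$ and $S\subset\mathbb N$,*
$$P(Z_n=k)\le C_n\Pr(W_n=k+d-L),\tag{4}$$
$$\Pr(W_n\in S)\le C_nL\;P\big(\operatorname{dist}(Z_n,S)\le L\big).\tag{5}$$

*Proof.* If $x\in[u]$ and $Z_n(x)=k>L$, then $H_u(T^Lx)=k+d-L$. Apply (U) and sum over $u\in\mathcal A^n$ to get (4).

For (5), use (L) to choose, for each $u$, some $j\in[n,L]$ such that $A_u=[u]\cap T^{-j}\{H_u\in S\}$ has measure at least $C_n^{-1}P(u)P(H_u\in S)$. The $A_u$ are disjoint and have total measure at least $C_n^{-1}\Pr(W_n\in S)$. By invariance, it suffices to find for each $x\in A_u$ an $i\in[0,L)$ with $|Z_n(T^ix)-k|\le L$, where $k=H_u(T^jx)\in S$.

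The orbit of $x$ visits $[u]$ at times $0$ and $t=j+k-1$, and at no time in $[j,t)$. If $k\le n$, take $i=0$, since $1\le Z_n(x)\le t$. If $k>n$, let $i$ be the last visit before $j$. Then $t-i\in[k,k+L)$ and $Z_n(T^ix)=t-i-d+1$. ∎

**Lemma 8.** *The limit $\kappa=\lim\frac1n\ln P(Z_n\le L_n)$ exists and equals $q(-1)$ for $V_n$. Under PA it exists and equals $\gamma_+$ for $R_n$.*

*Proof.* Put $a_n=\max_{|u|=n}P(u)$ and $b_n=\sum_{|u|=n}P(u)^2=e^{nq(-1)+o(n)}$.

For the lower bounds, (L) with $B=[u]$ gives $P(V_n\le L)\ge b_n/C_n$. Also $[u^j]\subset\{R_n\le|u|\}$ for $j=\lceil n/|u|\rceil+1$, so PA gives the bound for $R_n$.

For the upper bounds, fix $\theta\in(0,1)$ and let $m=\lfloor\theta n\rfloor$, so that $L_m\le n$ for large $n$. Let $E_k=\{x_{k+1}^{k+n}=x_1^n\}$. For $k\ge n$, (U) gives
$$P(E_k)\le\sum_{|v|=m}P([v]\cap T^{-k}[v])\le C_mb_m.$$
For any $k\ge1$, the word $x_1^{n+k}$ is $k$-periodic on $E_k$. So there $x_1^m$ is a function $F(v)$ of $v=x_{n+1}^{n+k}$, and
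$$P(E_k)\le\sum_{|v|=k}P([F(v)]\cap T^{-n}[v])\le C_ma_m.$$
Thus $P(V_n\le L)\le LC_mb_m$ and $P(R_n\le L)\le LC_ma_m$. Let $n\to\infty$ and then $\theta\uparrow1$. ∎

**Proof of (B) and (C).** We have $J(0)=-I^*(-1)=-q(-1)$, and $q(-1)\le\gamma_+$ because $b_n\le a_n$. So $-\kappa\le J(0)$ in both cases. Let $J_\kappa$ be $J$ with its value at $0$ replaced by $-\kappa$. It is lower semicontinuous and $J_\kappa^*=\max\{\kappa,q_W\}$. These are the claimed rate function and pressure.

Two positive integers at distance at most $L$ have ratio at most $L+1=e^{o(n)}$. So (5) transfers the lower bound with $J$ from $\frac1n\ln W_n$ to $\frac1n\ln Z_n$, and Lemma 8 improves it to the lower bound with $J_\kappa$.

Let $\Gamma$ be closed, with closed $\varepsilon$-neighbourhood $\Gamma_\varepsilon$. By (4), for large $n$,
$$P\big(\tfrac1n\ln Z_n\in \Gamma\big)\le\mathbf 1_{\{0\in \Gamma\}}P(Z_n\le L)+C_n\Pr\big(\tfrac1n\ln W_n\in \Gamma_\varepsilon\big).$$
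Since $J$ is good, $\inf_{\Gamma_\varepsilon}J\to\inf_\Gamma J$ as $\varepsilon\to0$. This proves the upper bound with $J_\kappa$.

Finally, (4) gives
$$\mathbb EZ_n^\alpha\le(L+1)^{|\alpha|}\big(P(Z_n\le L)+C_n\mathbb EW_n^\alpha\big).$$
So the upper pressure is at most $J_\kappa^*$. By parts 1 and 2 of Lemma 4, the pressure is $J_\kappa^*$ and the sequence is exponentially tight. Theorem 1 is proved. ∎

## 6. Convexity: proof of Theorem 2

Put $g=-\gamma_+\ge0$. By the definition of $\gamma_\pm$ and the lower bound in (0), $I=\infty$ outside $[g,-\gamma_-]$. Keeping one term of $\sum_{u\in\mathcal L_n}P(u)^{1-\alpha}$ gives $q(\alpha)\ge(1-\alpha)\gamma_\pm$ for $\alpha\ne1$.

### The general implications

* **(b)⇔(d)⇔(c) and (b)⇒(a).** These are immediate from the formulas in Theorem 1.
* **(a)⇒(d).** If $g=0$, then $0\ge q(-1)\ge2\gamma_+=0$. If $g>0$, then $J(s)=J(0)-s$ on $[0,g]$. Convexity gives $g=I_R(0)\ge2J(g/2)-J(g)=J(0)\ge g$.
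* **(d)⇒(e).** We have $g=\min_{r\ge g}(r+I(r))$, which forces $I(g)=0$.
* **(e)⇒(f)⇒(d).** For $\alpha\le0$, $q(\alpha)=\sup_{r\ge g}(\alpha r-I(r))=\alpha g$. Then take $\alpha=-1$.
* **(g)⇒(h)⇒(e).** Use that $I=\infty$ outside $[g,-\gamma_-]$, and that $\inf I=0$.
* **(h)⇒(g).** Here $\alpha g=q(\alpha)\ge(1-\alpha)\gamma_-$. Let $\alpha\to\infty$.
* **(g)⇒(i).** We always have $-\gamma_+\le h(P)\le h_{\rm top}\le-\gamma_-$.

### (d)⇒(g) when $\tau_n\le\tau$ and $C_n\le C$

With $a_n,b_n$ as in Lemma 8, SLD gives $a_{n+m}\ge a_na_m/C$, and (U) gives $b_{n+\tau+m}\le C^2b_nb_m$. Iterating these and using (d),
$$a_n\le Ce^{-gn},\qquad b_n\ge C^{-2}e^{(n+\tau)q(-1)}=C^{-2}e^{-g(n+\tau)}.$$

Fix $w\in\mathcal L_m$, and suppose $u\in\mathcal A^n$ contains $w$. Ignore up to $\tau$ letters on each side of one occurrence and apply (U) twice. This gives $P(u)\le C^4e^{-g(n-m-2\tau)}P(w)$. Since $b_n$ is the mean of $P(x_1^n)$,
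$$C^{-2}e^{-g\tau}\le e^{gn}b_n\le C\,P(w\text{ does not occur in }x_1^n)+C^4e^{g(m+2\tau)}P(w).$$
The first term on the right tends to $0$ as $n\to\infty$, by Lemma 5. Hence $P(w)\ge C^{-6}e^{-3g\tau}e^{-gm}$, and so $\gamma_-\ge\gamma_+$.

### (i)⇒(g) when $\tau_n\le\tau$

Let $h=h(P)=h_{\rm top}$. The map $\Phi$ of §3 gives $|\mathcal L_m|^k\le(\tau+1)^k|\mathcal L_{kM}|$. Letting $k\to\infty$, we get $|\mathcal L_m|\le De^{mh}$ with $D=(\tau+1)e^{2\tau h}$.

We use Bowen's entropy count [B]. Let $B\subset\mathcal L_n$ have probability $b\ge\frac12$. The entropy of $x_1^n$ is at least $nh$ by subadditivity, so $nh\le\ln2+b\ln|B|+(1-b)\ln(De^{nh})$. Therefore
$$|B|\ge(2D)^{-2}e^{nh}.\tag{6}$$
Fix $w\in\mathcal L_m$ and put $p=P(w)$.

First let $n=(\lceil C_m/p\rceil+1)L_m\le3C_mL_m/p$, and let $B$ consist of the words in $\mathcal L_n$ containing $w$. By Lemma 5, (6) applies. Since $|B|\le nD^2e^{(n-m)h}$, we get $p\le12D^4C_mL_me^{-mh}$. So $\gamma_+\le-h$.

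Next let $n=\lfloor1/(2p)\rfloor$, and let $B$ consist of the words in $\mathcal L_n$ avoiding $w$. Again (6) applies. Each of the $n+1$ splittings $u=u'u''$ of $u\in B$ gives, by SLD, a word $u'\xi w\xi'u''$ of positive measure with $|\xi|,|\xi'|\le\tau$. The first occurrence of $w$ in this word must meet $\xi w\xi'$. So the word determines $|u'|$, and hence $(u',u'')$, up to $2m+2\tau$ choices. Thus
$$(n+1)|B|\le(2m+2\tau)(2\tau+1)De^{(n+m+2\tau)h}.$$
By (6), $1/(2p)\le n+1=O(me^{mh})$ uniformly in $w$. So $\gamma_-\ge-h$. Theorem 2 is proved. ∎

## 7. The counterexample: proof of Theorem 3

The argument for (i)⇒(g) in [CR] invokes a theorem of Pfister and Sullivan [PS]. That theorem assumes that a word of length $n$ can be joined to prescribed surroundings on *both* sides with gaps $o(n)$. SLD provides this only on the right.

Our example lives on a bounded density shift, in the spirit of [S]. Let $\mathcal A=\{0,1,2\}$, and let $\sigma(u)$ be the number of nonzero letters of $u$ minus the number of zeros. Given nonnegative integers $K_1=0,K_2,\dots$, let $\mathcal M^i$ be the set of words all of whose subwords $y$ satisfy
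$$\sigma(y)\le K_j+|y|/j\qquad(1\le j\le i).$$
Put $\mathcal M=\bigcap_i\mathcal M^i$. A subscript will denote word length. By submultiplicativity we may define
$$\psi_i(\lambda)=\lim_n\frac1n\ln\sum_{u\in\mathcal M^i_n}e^{-\lambda\sigma(u)}=\inf_n\frac1n\ln\sum_{u\in\mathcal M^i_n}e^{-\lambda\sigma(u)},$$
and likewise $\psi$ for $\mathcal M$. These functions are finite and convex. Exchanging infima gives $\psi=\inf_i\psi_i$, and the word $0^n$ gives $\psi(\lambda)\ge\lambda$.

### Step 1. The $K_i$ can be chosen so that $\psi_i'(1/4)<0$ for all $i$

After reading a word, record for each $j\le i$ the maximum of $\sigma(y)-|y|/j$ over its suffixes $y$, including the empty one. Reading a letter $a$ changes this number from $r$ to $\max\{0,r+\sigma(a)-1/j\}$. A word is in $\mathcal M^i$ exactly when these numbers stay in $\frac1j\mathbb Z\cap[0,K_j]$.

So $\mathcal M^i$ is recognized by a finite automaton. The word $0^\ell$, with $\ell=\max_{j\le i}K_j$, returns it to its initial state, so its reachable part is irreducible. Thus $e^{\psi_i(\lambda)}$ is a simple Perron eigenvalue, and $\psi_i$ is smooth.

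The claim holds for $\psi_1(\lambda)=\ln(e^\lambda+2e^{-\lambda})$. Suppose it holds for $i$, and put $\delta=1/(i+1)$. Since $\psi_i'$ is eventually positive, there are $\mu'>\mu\ge1/4$ with
$$-\delta<\psi_i'(\mu)<0,\qquad\psi_i(\mu')<\psi_i(\mu).$$
For small $t>0$ we have $\psi_i(\mu-t)-t\delta<\psi_i(\mu)$. So by Chernoff's inequality, for large $m$ the words $y\in\mathcal M_m^i$ with $\sigma(y)\le\delta m$ satisfy $\sum_y e^{-\mu\sigma(y)}\ge\frac12e^{m\psi_i(\mu)}$.

Any concatenation $y_10^\ell\cdots y_k0^\ell$ of such words lies in $\mathcal M^i$. Each of its subwords $z$ has $\sigma(z)\le2m+\delta|z|$, since at most two blocks are cut. Choosing $K_{i+1}=2m$ with $m$ large, we get
$$\psi_{i+1}(\mu)\ge\frac{m\psi_i(\mu)-\ln2}{m+\ell}>\psi_i(\mu')\ge\psi_{i+1}(\mu').$$
By convexity, $\psi_{i+1}'(1/4)<0$.

### Step 2. Properties of $\mathcal M$

The language $\mathcal M$ is defined by the constraints $\sigma(y)\le f(|y|)$, where $f(n)=\inf_j(K_j+n/j)$ is nonnegative, nondecreasing and $o(n)$. Hence $\psi$ is nondecreasing. Step 1 gives $\psi(0)\ge\psi(1/4)$. So, with $h=\psi(0)$, there is $\lambda_c\in[1/4,h]$ such that
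$$\psi=h\ \text{ on }[0,\lambda_c],\qquad\psi>h\ \text{ on }(\lambda_c,\infty).$$

Call $y\in\mathcal M$ *safe* if all its prefixes and suffixes have $\sigma\le0$. Put $\tau_n=\lfloor f(n)\rfloor+1$. For $u\in\mathcal M_n$, the word $\hat u=0^{\tau_n}u0^{\tau_n}$ is safe and $\sigma(\hat u)<0$.

Say that $y$ *replaces* $u$ if $y$ is safe, $|y|\ge|u|$ and $\sigma(y)\le\sigma(u)$. In that case
$$zuz'\in\mathcal M\ \Longrightarrow\ zyz'\in\mathcal M.\tag{7}$$
Indeed, a subword containing $y$ is no shorter than the corresponding subword containing $u$, and has no larger sum. A subword that crosses only one end of $y$ has sum at most that of its part outside $y$. Taking $u$ empty shows that concatenations of safe words are safe.

### Step 3. The measure

Put $\rho(u)=e^{-\lambda_c\sigma(u)-h|u|}$. We construct an invariant measure $P$ that vanishes on words outside $\mathcal M$ and satisfies
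$$\mathbb E_P\,\sigma(x_1)\ge0,\qquad \frac{P(yv)}{\rho(y)}\ge\frac{P(uv)}{\rho(u)}\quad\text{for all }v\text{, whenever $y$ replaces $u$}.\tag{8}$$
The second property is an extender-set inequality of the kind studied in [GP]. The construction is a Patterson-type limit.

For $0\le\lambda<\lambda_c$ and $t>h$, let
$$\rho_{\lambda,t}(w)=e^{-\lambda\sigma(w)-t|w|},\qquad G(u)=\sum_{z,z':\,zuz'\in\mathcal M}\rho_{\lambda,t}(zuz')<\infty.$$
The number $G(u)$ differs from each of $\sum_{a\in\mathcal A}G(ua)$ and $\sum_{a\in\mathcal A}G(au)$ by at most $N=\sum_{w\in\mathcal M}\rho_{\lambda,t}(w)$. As $t\downarrow h$ we have $N\ge\sum_ne^{(h-t)n}\to\infty$, while each term stays bounded. So $N$ is negligible compared with $G(\varnothing)=\sum_{w\in\mathcal M}(|w|+1)\rho_{\lambda,t}(w)$. Any limit point of $G/G(\varnothing)$ therefore defines an invariant probability measure $P_\lambda$.

Next,
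$$\sum_{a\in\mathcal A}\sigma(a)G(a)=\sum_{w\in\mathcal M}\sigma(w)\rho_{\lambda,t}(w).$$
Words with $\sigma(w)\le-\varepsilon|w|$ satisfy $\rho_{\lambda,t}(w)\le\rho(w)e^{-(\lambda_c-\lambda)\varepsilon|w|}$. Since $\sum_{w\in\mathcal M_n}\rho(w)=e^{o(n)}$, their contribution stays bounded as $t\downarrow h$. The other words contribute at least $-\varepsilon G(\varnothing)$. Hence $\mathbb E_{P_\lambda}\sigma(x_1)\ge0$.

By (7), $G(yv)/\rho_{\lambda,t}(y)\ge G(uv)/\rho_{\lambda,t}(u)$ whenever $y$ replaces $u$. So any limit point $P$ of $P_\lambda$ as $\lambda\uparrow\lambda_c$ satisfies (8).

### Step 4. Decoupling

Let $u\in\mathcal M_n$ and let $v$ be any word. Since $\hat u$ replaces the empty word,
$$P(u0^{\tau_n}v)\ge P(\hat uv)\ge\rho(0)^{2\tau_n}\rho(u)P(v).\tag{9}$$

For an upper bound, fix $\varepsilon>0$. The sum $\sum_{w\in\mathcal M_m}\rho(\hat w)e^{-\varepsilon\sigma(\hat w)}$ grows exponentially in $m$, because $\psi(\lambda_c+\varepsilon)>h$. Also $\sigma(\hat w)$ takes at most $m+1$ values. So there are an integer $s\ge1$ and a set $\mathcal G$ of safe words of one common length, all with $\sigma=-s$, such that $\sum_{y\in\mathcal G}\rho(y)\ge e^{-\varepsilon s}$.

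Let $k=\lceil n/s\rceil$. Every concatenation $y\in\mathcal G^k$ is safe and has $\sigma(y)\le-n$, so it replaces $u$. By (8),
$$P(v)\ge\sum_{y\in\mathcal G^k}P(yv)\ge e^{-\varepsilon(n+s)}\frac{P(uv)}{\rho(u)}.$$
Since $\varepsilon$ is arbitrary and $s$ depends only on $\varepsilon$,
$$P(uv)\le e^{o(n)}\rho(u)P(v),\quad\text{uniformly in $u$ and $v$}.\tag{10}$$

### Step 5. Conclusion

Taking $v$ empty in (9) and (10) gives $P(u)=e^{o(n)}\rho(u)$ uniformly on $\mathcal M_n$. In particular $\mathcal L_n=\mathcal M_n$ and $h_{\rm top}=h$. Then (9) gives SLD, and (10) with $P(\xi v)\le P(v)$ gives UD. Both are trivial for $u\notin\mathcal M$.

The weight $\rho$ is largest at $0^n$, so $\gamma_+=\lambda_c-h$ and PA holds with the word $0$. Finally, by (8),
$$h(P)=\lim_n-\frac1n\,\mathbb E_P\ln\rho(x_1^n)=h+\lambda_c\,\mathbb E_P\,\sigma(x_1)\ge h_{\rm top}.$$
Thus $h(P)=h_{\rm top}$, while $\gamma_-\le-h<\gamma_+$. ∎
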